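\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\tk}[1]{\langle #1\rangle}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\lcp}{lcp}

\title{Optimal Encoding of Co-Lex Orders of Finite-State Automata\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Co-lex orders extend the Burrows-Wheeler transform from strings to nondeterministic finite automata (NFAs). The coarsest forward-stable co-lex (CFS) order is defined for every NFA, and no co-lex order of the NFA has smaller width. Becker et al.\ [CPM '25] encoded the CFS order of an NFA with $n$ states in $O(n)$ words, so that two states can be compared in $O(n)$ time. They left open whether the order can be computed in near-linear time. In this paper, we reduce the query time to $O(1)$ while keeping $O(n)$ words, and both bounds are optimal. We also answer the open question: our encoding can be built in $m\log^{O(1)}n$ expected time, where $m$ is the number of transitions. Near-linear time was previously known for special classes, such as deterministic and Wheeler automata, while the general algorithm took $O(m^2)$ time.
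\end{abstract}

\section{Introduction}

Indices based on the Burrows-Wheeler transform rely on sorting. Gagie et al.~\cite{GMS} applied this idea to \emph{Wheeler} automata, whose states can be totally ordered according to the strings that reach them. Cotumaccio and Prezza~\cite{CP} covered all NFAs by using partial orders, called \emph{co-lex orders}. The cost of their index grows with the width of the order, and minimizing the width is NP-hard. Following work of Cotumaccio~\cite{Cot}, Becker et al.~\cite{CFS} avoided this hardness by first taking the quotient of the NFA by its coarsest forward-stable partition, which takes near-linear time~\cite{ESA}. The quotient is a \emph{forward-stable} NFA. It has a maximum co-lex order $\le_{FS}$, which defines the \emph{CFS order} of the original automaton.

For deterministic automata, the maximum co-lex order is an interval order~\cite{KOP} and can be computed in $O(m\log n)$ time~\cite{ESA}. Here and below, $n$ is the number of states and $m$ the number of transitions. For NFAs, the algorithm of~\cite{CFS} takes $O(m^2)$ time. Becker, Cotumaccio, Kim, Prezza and Tosoni~\cite{Enc} identify a near-linear algorithm as the main open problem of the area. Such an algorithm cannot list all comparable pairs, which led them to the following problem.

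\begin{problem}\label{prob}
Preprocess a forward-stable NFA into a data structure that decides, for any two states $u$ and $v$, whether $u\le_{FS}v$.
\end{problem}

Their solution takes $O(n)$ words and has $O(n)$ query time, and it comes with no subquadratic construction. We know of no later improvement.

\subparagraph{Contribution and Main Techniques.}
We work in the word RAM with words of $\Theta(\log n)$ bits, and $\Ot$ hides factors polylogarithmic in $n$.

\begin{theorem}\label{main}
For every forward-stable NFA, Problem~\ref{prob} has a solution with $O(n)$ words and $O(1)$ worst-case query time. It can be built in $\Ot(m)$ expected time.
\end{theorem}

The answers are always correct. The space is optimal, since a path automaton with arbitrarily named states realizes any of $(n-1)!$ total orders. The index of~\cite{Cot,CFS} is built from a minimum chain partition of the order, which we can also provide.

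\begin{corollary}\label{chains}
If $\le_{FS}$ has width $p$, a partition into $p$ chains can be computed in $\Ot(m)+O(np)$ expected time.
\end{corollary}

This is near-linear for polylogarithmic width. We do not know how to remove the term $O(np)$ for large widths.

Our starting point is the pair of extremal walks that~\cite{Enc} attaches to each state, together with the idea of recording conflicts along them. We add three ingredients.
(i)~We single out \emph{checkpoints} on these walks. A comparison that is not decided by strings alone asks whether two states have a common checkpoint (Section~\ref{sec:walks}).
(ii)~Such a checkpoint can only lie at one \emph{level}, given by a longest common prefix query. This reduces the question to a comparison in an order on $O(n)$ elements with a simple inductive structure, which we answer in constant time (Sections~\ref{sec:ears} and~\ref{sec:ds}).
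(iii)~We characterize the checkpoints by a least fixed point with at most two Boolean unknowns per transition (Section~\ref{sec:detours}), and reach it in $O(\log n)$ near-linear rounds (Section~\ref{sec:alg}).

The proof of Corollary~\ref{chains} shows that the matrix of $<_{FS}$ is $\Gamma$-free when suitably ordered. Labeling schemes for such matrices were recently studied by Chakraborty and Jo~\cite{CJ}. A representation of all $\Gamma$-free matrices cannot give Theorem~\ref{main}, as it needs $\Omega(n\log^2n)$ bits~\cite{Spi}.

\section{Preliminaries}

\subparagraph{Strings and NFAs.}
We use the conventions of~\cite{Enc}. Every state is reachable from the initial state $s$, and every letter of the integer alphabet $\Sigma$ is used. All transitions entering a state $u$ have the same label $\lambda(u)$. The only transition entering $s$ is a loop, whose label $\#$ occurs nowhere else. We always move against the transitions: there is an \emph{arc} $u\to p$ if there is a transition from $p$ to $u$. Paths, reachability and in-neighbors refer to arcs from now on.

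Let $\inf u$ and $\sup u$ be the lexicographically smallest and largest strings $\lambda(u_1)\lambda(u_2)\cdots$ over all infinite paths $u=u_1\to u_2\to\cdots$. The set $\cS$ of all infima and suprema is closed under taking suffixes, and two distinct members differ within their first $2n-1$ letters~\cite[Section~3]{Enc}. One can sort $\cS$ and compute its LCP array in $O(m\log n)$ time~\cite{LCP}. With range minimum queries, $O(n)$ words then give the order of any two members, and the length $\lcp$ of their longest common prefix, in constant time.

\subparagraph{Co-lex orders.}
We fix a forward-stable NFA and use two facts about the partial order $\le_{FS}$, both stated in~\cite[Section~2]{Enc}. First, $u\le_{FS}v$ fails if and only if there are paths $u=u_1\to\dots\to u_l$ and $v=v_1\to\dots\to v_l$ with $u_i\ne v_i$ for all $i$, $\lambda(u_i)=\lambda(v_i)$ for $i<l$, and $\lambda(u_l)>\lambda(v_l)$~\cite{Cot,CFS}. Second, a \emph{co-lex extension}, that is, a total order $\le$ containing $\le_{FS}$, can be computed in $O(m\log n)$ time~\cite{ESA}. We fix one.

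\subparagraph{Positions.}
A \emph{position} is a pair $x=(\alpha,u)$ of a finite string $\alpha$, its \emph{prefix}, and a state $u$. Its \emph{depth} is $|\alpha|$. Each arc $u\to p$ gives an arc $(\alpha,u)\to(\alpha\lambda(u),p)$. We identify $u$ with $(\varepsilon,u)$. Positions with the same prefix, such as the in-neighbors of a position, are compared by the co-lex extension.

A \emph{walk} is an infinite path of positions. It \emph{spells} the limit of its prefixes. Put $\inf x=\alpha\inf u$ and $\sup x=\alpha\sup u$. The \emph{level} of $x$ is $\lcp(\inf x,\sup x)=|\alpha|+h(u)$, where $h(u)=\lcp(\inf u,\sup u)$. Along an arc, the infimum and the level cannot decrease, and the supremum cannot increase.

\begin{definition}
We write $x\preceq y$ unless there is a \emph{witness}: a walk $X$ from $x$ and a walk $Y$ from $y$ with no common position, such that $X$ spells a larger string than $Y$.
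\end{definition}

On states, $\preceq$ is $\le_{FS}$ by the first fact above. Prepending the same string to all positions preserves $\preceq$, as well as the notions derived from it below. We call this a \emph{shift}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The relation $\preceq$ is transitive.
\item[(b)] If $x\preceq y$, and disjoint paths lead from $x$ to $x'$ and from $y$ to $y'$, where $x'$ and $y'$ have equal depth, then $x'\preceq y'$.
\item[(c)] If $x\preceq z$, and $x'$ is reachable from $x$ and not deeper than $z$, then $x'\preceq z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b) and (c), prepend the given paths to a witness. For (a), let $x\preceq y\preceq z$, let $(X,Z)$ be a witness against $x\preceq z$, and take a walk $Y$ from $y$. If $Y$ meets neither $X$ nor $Z$, then $(X,Y)$ or $(Y,Z)$ is a witness. If it meets $X$ first, follow $Y$ and then $X$ to obtain a witness against $y\preceq z$. If it meets $Z$ first, we similarly contradict $x\preceq y$.
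\end{proof}

Reversing the alphabet order and the co-lex extension reverses $\preceq$ and exchanges infima with suprema. Thus every definition and statement has a \emph{mirror} version, which we use freely.

\section{Extremal Walks and Checkpoints}\label{sec:walks}

We choose an arc $u\to f(u)$ for every state, so that the walk $F(x)$ that follows these arcs from $x$ spells $\inf x$. These will be left-minimal infimum walks in the sense of~\cite{Enc}. We construct them differently, because we need a total order that comes with our construction.

\subparagraph{Cycles and tours.}
Let $H$ consist of the arcs $u\to p$ with $\inf u=\lambda(u)\inf p$. Consider a strongly connected component of $H$ that contains a cycle. By repeatedly passing to the smallest in-neighbor within the component, we find a cycle that enters each of its states from that in-neighbor. Choose one such cycle per component and let $f$ follow it. We call its states, and the positions with these states, \emph{cyclic}. Number the chosen cycles so that, in $H$, a cycle can reach only cycles with larger numbers besides itself. The remaining values of $f$ will lead every state to a chosen cycle.

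The \emph{tour} of a state $w$ is the following list of \emph{tokens}. For each in-neighbor $c$ of $w$ in the whole graph, in increasing order, list $\tk{c,w}$, followed by the tour of $c$ if $c$ is not cyclic and $f(c)=w$. Finally, list $\tk w$. If $w$ is cyclic and $c$ precedes it on its cycle, the tokens of its tour up to and including $\tk{c,w}$ are \emph{left}, and the others are \emph{right}. Concatenate the tours of the cyclic states in any order.

Positions $w$ and arcs $c\to w$ between positions also have tokens $\tk w$ and $\tk{c,w}$. Both have \emph{head} $w$. The \emph{trail} of a token is its arc, if it has one, followed by $F(w)$. Let $T$ be the depth of the first cyclic position of $F(w)$. We order these tokens lexicographically by the key
\[
(\ \inf w,\quad \text{number of the cycle reached by }F(w),\quad \pm T,\quad \text{index in the concatenation}\ ),
\]
with $-T$ for left tokens and $+T$ for right tokens. This order is total and is preserved by shifts. We call $\inf w$ the \emph{string} of the token.

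To complete $f$, process the components of $H$ in reverse topological order, and the non-cyclic states of a component by increasing distance to its cycle. For a state $u$, consider the arcs $u\to p$ for which $f(p)$ is already defined, and choose the one whose token at $(\varepsilon,u)$ is smallest. Keeping the concatenation in a balanced search tree, this takes $\Ot(m)$ time.

The chosen token is in fact the smallest among \emph{all} arcs leaving $u$. Indeed, arcs outside $H$ have larger strings. If the component of $u$ has a cycle, arcs of $H$ leaving the component have larger cycle numbers. By induction, $f$ follows shortest paths to the cycle inside the component, and all arcs of the component other than the cycle arcs have right tokens. Hence an arc to a state of the component that is not yet processed has a larger $T$.

\begin{lemma}\label{tours}
The following hold for positions.
\begin{enumerate}
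\item[(T1)] Every arc satisfies $\tk{c,w}<\tk w$. If the arc lies on $F(x)$, then $\tk{c,w}<\tk x<\tk w$.
\item[(T2)] Every arc $x\to x'$ satisfies $\tk x<\tk{x'}$.
\item[(T3)] If $c<c'$ are in-neighbors of $w$, then $\tk c<\tk{c',w}$.
\item[(T4)] Let $\tk{c,w}\le\kappa<\tk w$, where $\kappa$ has head $v$. Either the trail of $\kappa$ enters $w$ from an in-neighbor $c'\ge c$, or $v$ is not deeper than $w$ and $F(v)$ is \emph{parallel} to $F(w)$. Here two walks are parallel if they are disjoint, spell the same string, and eventually run around the same chosen cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ is not cyclic, the tokens in its tour are consecutive and directly follow $\tk{x,f(x)}$. Their heads are the positions whose $F$-walk contains $x$. This gives (T1) unless $c$ is cyclic. In that case let $d$ be the depth of $w$. The third key entries of $\tk{c,w}$ and $\tk w$ are $-d$ and $d$, while $\tk x$ has $T<d$.

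Next, if $x'\ne f(x)$, then $\tk x<\tk{x,x'}$. For non-cyclic $x$, the token $\tk{x,x'}$ exceeds $\tk{x,f(x)}$ and is not in the tour of $x$. For cyclic $x$, it has a larger string, or a larger cycle number, or is a right token with a larger $T$. Together with (T1), this proves (T2). It also proves (T3) when $f(c)\ne w$. If $f(c)=w$ and $c$ is not cyclic, (T3) follows from the tour of $w$. If $f(c)=w$ and $c$ is cyclic, then $\tk{c',w}$ is a right token with a larger $T$ than $\tk c$.

For (T4), if $\kappa$ belongs to the tour of $w$, the first alternative holds. This is always the case for non-cyclic $w$. Let $w$ be cyclic and of depth $d$. Then $\kappa$ has the same string and cycle as $w$, and $T\le d$. If $F(v)$ does not contain $w$, the second alternative holds. If it does and $T=d$, then $\kappa$ is in the tour of $w$. If it does and $T<d$, the trail enters $w$ along the cycle and $\tk{c,w}$ must be left, so the first alternative holds.
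\end{proof}

The mirror construction gives a function $g$, walks $G(x)$ spelling $\sup x$, and mirror tokens.

\begin{lemma}\label{walks}
\begin{enumerate}
\item[(a)] No path from $x$ enters a position of $F(x)$ from a smaller in-neighbor than $F(x)$ does, or a position of $G(x)$ from a larger in-neighbor than $G(x)$ does.
\item[(b)] Let $x\preceq y$, and let $w$ be the first common position of $G(x)$ and a walk $Y$ from $y$. Then $x\preceq w$. If $w\notin\{x,y\}$, then $G(x)$ enters $w$ from a smaller in-neighbor than $Y$.
\item[(c)] Let $x\preceq y$. If $\inf y<\sup x$, or $\inf y\le\inf v$ for some $v$ reachable from $x$, then $G(x)$ meets $F(y)$.
\item[(d)] If $b$ is reachable from $y$, $w\in F(y)$ has the depth of $b$, and $b\preceq w$, then $b=w$.
\item[(e)] If $x\preceq y$, no walk from $x$ is parallel to a walk from $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $x$ reaches $c$ and $F(x)$ enters $w$ from $c'>c$, where $c\to w$ is an arc, then $\tk x\le\tk c<\tk{c',w}<\tk x$ by (T2), (T3) and (T1). The other claim is the mirror.

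(b) Assume $w\notin\{x,y\}$. The claim on in-neighbors follows from Lemma~\ref{basic}(b). Let $(X,W)$ be a witness against $x\preceq w$. As $x\preceq y$, the walk $X$ meets $Y$ before $w$. Thus a path from $x$ enters $w$ along $Y$, contradicting (a).

(c) If the walks are disjoint, then $\sup x\le\inf y$. In the second case this forces $\inf y=\inf v=\sup v=\sup x$. Since $v$ reaches the state $s$, this string ends in $\#^\omega$. Both walks spell it, so they meet at $s$.

(d) We have $\inf w=\inf y\le\inf b$, so $G(b)$ meets $F(w)$ by (c). If $b\ne w$, it enters from the smaller in-neighbor by (b), contradicting (a) for $y$.

(e) By Lemma~\ref{basic}(b), the state of the first walk would be smaller than that of the second at all large depths. This fails when the first walk visits the largest state of the cycle.
\end{proof}

\begin{definition}[Checkpoints]
An \emph{upper checkpoint} of $x$ is a position $z\in G(x)$ with $x\preceq z$. A \emph{lower checkpoint} is a position $z\in F(x)$ with $z\preceq x$. It is \emph{proper} if $z\ne x$.
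\end{definition}

By Lemma~\ref{basic}(a,c), the upper checkpoints of $x$ from one of them, $z$, onwards are exactly those of $z$. Transitivity and Lemma~\ref{walks}(b,c) give the following criterion.

\begin{corollary}\label{crit}
If $\sup x\le\inf y$, then $x\preceq y$. Otherwise, $x\preceq y$ if and only if some upper checkpoint of $x$ is a lower checkpoint of $y$. Every common position of $G(x)$ and $F(y)$ has level $\lcp(\sup x,\inf y)$.
\end{corollary}

We prove the next theorem in Sections~\ref{sec:detours} and~\ref{sec:alg}. It is needed only for the construction time.

\begin{theorem}\label{compute}
In $\Ot(m)$ time one can find, for every state, its first proper upper (lower) checkpoint, or determine that there is none of depth at most $2n$.
\end{theorem}

\section{Ear Orders}\label{sec:ears}

An \emph{ear order} $\sqsubseteq$ is built from a \emph{base} chain by adding elements one at a time. A new element $z$ has pointers to two older elements $l(z)\sqsubseteq r(z)$. We add the relations $l(z)\sqsubseteq z\sqsubseteq r(z)$ and take the transitive closure. This is the construction that underlies dismantlable lattices~\cite{KR}. Adding $z$ creates no relation between older elements. For older $c$, we have $c\sqsubseteq z$ iff $c\sqsubseteq l(z)$, and $z\sqsubseteq c$ iff $r(z)\sqsubseteq c$. By induction:
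\begin{equation}\label{earcrit}
\parbox{0.85\textwidth}{$x\sqsubseteq y$ iff the $r$-path from $x$ meets the $l$-path from $y$, or the base element ending the former is at most the base element ending the latter.}
\end{equation}
We first record two tools obtained by standard techniques.

\begin{lemma}\label{tools}
Each of the following queries can be answered in $O(1)$ time with $O(N)$ words, after $\Ot(N)$ expected preprocessing time. Keys and weights are integers of $O(\log N)$ bits.
\begin{enumerate}
\item[(a)] In a forest with $N$ nodes, height $O(\log N)$, and keys increasing towards the roots, find the last node with key at most $k$ on the path from $x$ to its root.
\item[(b)] In a graph with $N$ nodes, out-degrees at most one, and positive arc weights, find the node at distance exactly $\Delta$ along the path from $x$, if there is one.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Working bottom-up, delete a node whenever its remaining subtree has more than $\log N$ nodes. This deletes $O(N/\log N)$ nodes. Each of them stores the keys of its root path in a fusion tree~\cite{FW}, which searches $O(\log N)$ keys in constant time. Each remaining piece stores its keys in a fusion tree. Each node of a piece stores a bit mask of its ancestors in the piece, indexed by key rank. A query takes one search in the piece, one most significant bit operation on the truncated mask, and one search at the deleted parent of the piece.

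(b) Regard the nodes on cycles as roots, and store each node's distance to its root. A target on a cycle is found by reducing modulo the weight of the cycle and looking up the pair (cycle, offset) in a static dictionary~\cite{FKS}. For the other targets, decompose the trees into heavy paths, and link every node to the parent of the top of its heavy path. These links form a forest of height $O(\log N)$, so (a) finds the only heavy path that can contain the target. Then look up the pair (heavy path, distance to the root).
\end{proof}

\begin{lemma}\label{ears}
An ear order with $N$ elements can be stored in $O(N)$ words so that comparisons take $O(1)$ time. The construction takes $\Ot(N)$ expected time.
\end{lemma}
\begin{proof}
Whenever $l(z)=r(z)$, identify $z$ with this element. Then $\sqsubseteq$ is a partial order. Starting from the base chain, build two linear extensions: insert $z$ directly after $l(z)$ in $\le_L$, and directly before $r(z)$ in $\le_R$.

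\emph{Claim. If $x$ and $y$ are reachable by pointers from a common element $v$, and $x\le_Ly$ and $x\le_Ry$, then $x\sqsubseteq y$.}
Replacing the youngest non-base element $z$ of a chain $C$ by $l(z)$ and $r(z)$ gives a chain $C'$. Start from $\{v\}$ and repeat this until $x$ or $y$ appears. The other one is still reachable from the chain. By symmetry it suffices to show that if $x\in C$, $y$ is reachable from $C$, and $x\le_Ry$, then $x\sqsubseteq y$. We use induction on the youngest element of $C$. If $y\in C$, the claim is clear. Otherwise $y$ is older than $z$ and reachable from $C'$. If $x\ne z$, apply induction. If $x=z$, then $r(z)\le_Ry$ by the insertion rule, and induction gives $z\sqsubseteq r(z)\sqsubseteq y$.

As in Cohen's technique~\cite{Coh}, order the elements at random, and let the \emph{color} of $z$ be the first element that reaches $z$ by pointers. Along a pointer path, the set of elements reaching the current one grows. So the number of color changes is at most the number of prefix minima of a random permutation. This is $O(\log N)$ on all $l$-paths and $r$-paths with high probability, and we retry otherwise. Link each element to the next element of a different color on its $r$-path, and likewise on its $l$-path. Apply Lemma~\ref{tools}(a) to these two forests, with keys given by $\le_L$ and by the reverse of $\le_R$, respectively.

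To compare $x$ and $y$, answer yes if the condition on base elements in \eqref{earcrit} holds. Otherwise, answer no unless $x\le_Ly$ and $x\le_Ry$. In the remaining case, find the last $x^*$ on the $r$-links from $x$ with $x^*\le_Ly$, and the last $y^*$ on the $l$-links from $y$ with $x\le_Ry^*$. Answer yes iff they have the same color, $x^*\le_Ly^*$, and $x^*\le_Ry^*$.

If this test succeeds, the claim gives $x\sqsubseteq x^*\sqsubseteq y^*\sqsubseteq y$. Conversely, let the two paths meet in a non-base element $z$. By the insertion rule, all elements after $z$ and up to $y$ in $\le_L$ are younger than $z$. So $z\le_Ly<_Lr(z)$. Hence $x^*$ has the color of $z$ and $x^*\sqsubseteq z$. Symmetrically, $y^*$ has the color of $z$ and $z\sqsubseteq y^*$, so the test succeeds.
\end{proof}

\section{Data Structure}\label{sec:ds}

We define an ear order with base chain $\Sigma$ by adding the states $u$ with $h(u)<\infty$ in order of increasing $h(u)$. Let $b^-(u)<b^+(u)$ be the letters of $\inf u$ and $\sup u$ at index $h(u)+1$. If $u$ has a proper upper checkpoint of level $h(u)$, let $r(u)$ be the state of the first one. This state has a smaller value of $h$. Otherwise let $r(u)=b^+(u)$. Define $l(u)$ as the mirror. The $r$-path from $u$ thus lists the upper checkpoints of level $h(u)$ and ends in $b^+(u)$.

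\begin{lemma}\label{level}
These pointers define an ear order. Moreover, let $x$ and $y$ be positions with states $u$ and $v$ and with $\sup x>\inf y$, both of level $L=\lcp(\sup x,\inf y)$. Then $x\preceq y$ iff $u\sqsubseteq v$.
\end{lemma}
\begin{proof}
On both $G(x)$ and $F(y)$, a position of level $L$ with state $w$ has as its prefix the first $L-h(w)$ letters of $\sup x$. So, by Corollary~\ref{crit}, $x\preceq y$ iff the $r$-path from $u$ meets the $l$-path from $v$ in a state. Since $b^+(u)>b^-(v)$, the second statement will follow from \eqref{earcrit}.

It remains to check $l(w)\sqsubseteq r(w)$ when $w$ is added. This is clear if both are letters. If only $l(w)$ is a letter, then $l(w)=b^-(w)\le b^-(r(w))\sqsubseteq r(w)$, and the other mixed case is the mirror. Otherwise they are the states of checkpoints $x\preceq w\preceq y$ of level $h(w)$. If $b^+(l(w))\le b^-(r(w))$, we are done by \eqref{earcrit}. If not, the previous paragraph applies to $x$ and $y$, and the two paths meet.
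\end{proof}

\begin{description}
\item[Store.] We store the structure for comparing members of $\cS$, the values $h$, and the structure of Lemma~\ref{ears} for the order above. Following the pointers of Theorem~\ref{compute}, we link each state to the state of its first upper checkpoint of larger level, if this is found and has finite level. The weight of the link is the increase in level. We store these links, and their mirrors, as in Lemma~\ref{tools}(b).
\item[Query.] If $\sup u\le\inf v$, answer yes. Otherwise let $L=\lcp(\sup u,\inf v)<2n$. Use the links with $\Delta=L-h(u)$ to find the state of the first upper checkpoint $x$ of $u$ of level $L$. Likewise find the state of the first lower checkpoint $y$ of $v$ of level $L$. If one of them does not exist, answer no. Otherwise compare these two states in the ear order.
\end{description}

\begin{proof}[Proof of Theorem~\ref{main}]
Checkpoints of level $L$ have depth less than $2n$, so the pointers of Theorem~\ref{compute} reach them. By Corollary~\ref{crit}, $u\preceq v$ iff $x$ and $y$ exist and $x\preceq y$. Lemma~\ref{level} shows that the answer is correct. The bounds follow from Lemmas~\ref{tools} and~\ref{ears} and Theorem~\ref{compute}.
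\end{proof}

\begin{proof}[Proof of Corollary~\ref{chains}]
Let $u<_{FS}v$. If $G(u)$ first meets $F(v)$ at $w$, then Lemma~\ref{walks}(b) and (T1)--(T3) give
\begin{equation}\label{before}
\tk{w'}<\tk v\quad\text{for every }w'\in G(u)\text{ before }w.
\end{equation}
If they do not meet, then $\inf u<\inf v$ by Lemma~\ref{walks}(c). In both cases $\tk u<\tk v$.

Process the states by increasing mirror token, so that larger states come first. Prepend the current state $u$ to the chain whose minimum $v$ satisfies $u<_{FS}v$ and has the smallest token. If there is none, open a new chain. Each step takes one query per chain, and the number of chains never decreases.

This is the greedy matching rule for $\Gamma$-free matrices (cf.~\cite{HKS}). By the usual exchange argument, it is optimal provided the following holds: if $u<_{FS}v$, $u<_{FS}v'$ and $u'<_{FS}v$, where $u'$ is processed after $u$ and $\tk v<\tk{v'}$, then $u'<_{FS}v'$. Note that $u'\ne v'$, since $v'$ is processed before $u$. If $G(u)$ misses $F(v)$, then $\sup u'\le\sup u\le\inf v\le\inf v'$. Otherwise let $w$ be their first common position. If $G(u)$ misses $F(v')$, then $\sup w\le\inf v'$. If it first meets $F(v')$ at $w'$, then $\tk v<\tk{v'}\le\tk{w'}$, so $w'$ is not before $w$ by \eqref{before}, and $w\preceq w'\preceq v'$. In both cases $w\preceq v'$. The mirror argument gives $u'\preceq w$.
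\end{proof}

\section{Detours and Conflicts}\label{sec:detours}

An \emph{upper detour} is an arc $e=(x\to p)$ with $p\ne g(x)$, and $x$ is its \emph{tail}. Lower detours are the mirror, and they use mirror tokens. Up to shifts there are at most $2m$ detours. All choices and marks below apply to all shifts of a detour at once.

Write $G(x)=z_0,z_1,\ldots$, and let $Y_d$ be the walk that follows $G(x)$ to $z_d$ and then follows $F(z_d)$. We call $d\ge1$ \emph{admissible} for $e$ if $\sup p\le\inf z_d$, or if $G(p)$ meets $Y_d$ and enters their first common position from the smaller in-neighbor. The value $0$ is not admissible.

\begin{lemma}\label{adm}
If $d\ge1$ and $p\preceq z_d$, then every $d'\ge d$ is admissible. If $2n$ is not admissible, then infinitely many values are not admissible.
\end{lemma}
\begin{proof}
If $z_{d'}\in G(p)$, then $d'$ is admissible by Lemma~\ref{walks}(a). Otherwise, unless $\sup p\le\inf z_{d'}$, the relation $p\preceq z_d$ forces $G(p)$ to meet $Y_{d'}$ after $z_{d'}$, and Lemma~\ref{walks}(b) applies.

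If $\sup p<\sup x$, they differ within $2n$ letters after the prefix of $x$, so $2n$ is admissible. If $\sup p=\sup x$, the admissibility of $d$ depends only on the states of $G(p)$ and $G(x)$ at the depth of $z_d$. For $d=2n$ both states lie on cycles of $g$, so this pair recurs infinitely often.
\end{proof}

If $2n$ is not admissible, $e$ is \emph{unbounded}. Otherwise, we use binary search to fix some admissible $d\le2n$ such that $d-1$ is not admissible. This does not require monotonicity. Put $z_e=z_d$ and $z_e^-=z_{d-1}$. We call $e$ \emph{open} if $\sup p\le\inf z_e$, and \emph{closed} otherwise.

For closed $e$, let $w_e$ be the first common position of $G(p)$ and $Y_d$. It lies on $F(z_e)$, since $d-1$ is not admissible. Let $c_e$ precede $w_e$ on $Y_d$. We call the two paths from $x$ to $w_e$ the \emph{sides} of $e$, and define
\[
A_e=\{\text{positions of }G(p)\text{ before }w_e\},\qquad B_e=\{\text{positions of }F(z_e)\text{ before }w_e\}.
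\]
A closed detour is \emph{in conflict} if $w_e\not\preceq z_e$. These conflicts are our Boolean unknowns, and the algorithm will \emph{mark} them as it discovers them.

\begin{definition}[Seeds and routes]
The \emph{basic seeds} of an unbounded detour are all tokens $\tk{z_d}$. Any other detour has the basic seed $\tk{z_e^-}$, and a closed one also has the basic seed $\tk{c_e,w_e}$. A marked detour has, in addition, the \emph{exact seed} $\tk{w_e}$.

A \emph{route} from $x$ is a sequence of upper detours $e_0,\dots,e_k$ such that $e_0$ has tail $x$ and, for $i<k$, $e_i$ is closed and the tail of $e_{i+1}$ lies in $A_{e_i}$. Let $K(x)$ be the set of seeds of all detours on routes from $x$.
\end{definition}

A token is \emph{safe} at $x$ if it is smaller than $\tk z$ for every proper upper checkpoint $z$ of $x$. We say that $x$ \emph{reaches} the tokens $\tk v$ and $\tk{v,v'}$ if it reaches $v$.

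\begin{lemma}\label{safe}
Let $e=(x\to p)$ be an upper detour.
\begin{enumerate}
\item[(a)] Its basic seeds are safe at $x$. If $e$ is in conflict, so is $\tk{w_e}$.
\item[(b)] Let $e$ be closed, and let $y\in A_e$ reach a token $\kappa$ that is safe at $y$. Then $\kappa$ is safe at $x$. If moreover $\kappa\ge\tk{c_e,w_e}$, then $y\not\preceq w_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be any proper upper checkpoint of $x$. Lemma~\ref{basic}(c) gives $p\preceq z$. By Lemma~\ref{adm}, $e$ is not unbounded and $z$ is not before $z_e$, so $z_e\preceq z$. If $e$ is closed, then
\begin{equation}\label{late}
F(z)\text{ does not meet }G(p)\text{ before }w_e.
\end{equation}
Otherwise a path from $z_e$ through $z$ would enter $w_e$ along $G(p)$, contradicting Lemma~\ref{walks}(a).

(a) The basic seeds are smaller than $\tk{z_e}\le\tk z$ by (T1) and (T2). Let $e$ be in conflict, and suppose $\tk z\le\tk{w_e}$. By Lemma~\ref{walks}(e), $F(z)$ is not parallel to $F(z_e)$, so (T4) gives $w_e\in F(z)$. By \eqref{late} and the mirror of Lemma~\ref{walks}(b), $w_e\preceq z$. Take a witness $(X,Y)$ against $w_e\preceq z_e$. If $Y$ meets $F(z)$ before $w_e$, following $F(z)$ and then $Y$ contradicts $w_e\preceq z$. Otherwise, the position $b$ of $Y$ at the depth of $w_e$ satisfies $b\ne w_e$, and $b\preceq w_e$ by Lemma~\ref{basic}(b). This contradicts Lemma~\ref{walks}(d).

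(b) Let $w$ be a proper upper checkpoint of $y$, and let $c$ be an in-neighbor of $w$ larger than the one on $G(y)$. We claim that $\kappa<\tk{c,w}$. Otherwise (T4) applies, since $\kappa<\tk w$. Consider a walk from $y$ that ends with the trail of $\kappa$. Either it enters $w$ from an in-neighbor at least $c$, or it is parallel to $F(w)$. These contradict Lemma~\ref{walks}(a) and (e), respectively. The claim with $w=w_e$ proves the last statement.

Now suppose $\tk z\le\kappa$. By Lemma~\ref{walks}(c), $G(p)$ and $F(z)$ have a first common position $w$. It lies after $y$ by \eqref{late}, so $y\preceq w$ by Lemmas~\ref{walks}(b) and~\ref{basic}(c). If $w=z$, then $\kappa$ is not safe at $y$. Otherwise $F(z)$ enters $w$ from a larger in-neighbor $c$ than $G(p)$, and the claim and (T1) give $\kappa<\tk{c,w}<\tk z$. Both cases are contradictions.
\end{proof}

A position $z\in G(x)$ is \emph{excluded} from $x$ if, for some $y\in G(x)$ before $z$, the set $K(y)$ contains a token at least $\tk z$. A closed upper detour $e$ is \emph{exposed} if $w_e$ is excluded from $z_e$ in the mirror sense, and symmetrically for lower detours. Thus lower routes starting in $B_e$ expose an upper detour $e$, and vice versa. Suppose that only detours in conflict are marked. Then Lemma~\ref{safe} shows that excluded positions are not checkpoints, and hence that exposed detours are in conflict. The converse holds at a fixed point.

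\begin{lemma}\label{complete}
If all exposed detours of both kinds are marked, then every $z\in G(x)$ with $x\not\preceq z$ is excluded from $x$.
\end{lemma}
\begin{proof}
Take a witness $(X,Y)$ whose strings first differ $t$ letters after the prefix of $x$. We prove the lemma and its mirror together by induction on $t$. Fix $Y$, and consider all walks from $x$ that avoid $Y$ and whose string exceeds that of $Y$ within these $t$ letters. Encode each by writing $0$ for a step along $g$ and $1$ for an upper detour. Let $X$ have the lexicographically least code. It exists, and it follows $g$ after $t$ steps.

Since $X$ avoids $z$, its first detour $e_0$ has its tail on $G(x)$ before $z$. Let $e_0,\dots,e_k$ be the longest initial sequence of the detours of $X$ that is a route, and write $e=e_k=(y\to p)$. Suppose that $z$ is not excluded. Then all seeds of $e$ are smaller than $\tk z$.

If $e$ is unbounded, the strings of its seeds converge to $\sup y$. This string is at least that of $X$, and so exceeds $\inf z$, a contradiction. Otherwise, by (T2), $Y$ avoids $G(y)$ up to and including $z_e^-$.

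If $e$ is open, the positions of $G(y)$ from $z_e$ onwards have infimum at least $\sup p$, which exceeds the string of $Y$. So $Y$ avoids them as well. Replacing $X$ from $y$ onwards by $G(y)$ contradicts the choice of $X$.

If $e$ is closed, then $X$ follows $G(p)$ to $w_e$. Replacing this side of $e$ by the other keeps the string and decreases the code. Hence $Y$ meets $B_e$. By (T2), $\tk z<\tk{w_e}$, so $e$ is not marked. Now take $X$ from $w_e$ onwards, and the walk that follows $F(z_e)$ until it meets $Y$ and then follows $Y$. They form a witness against $w_e\preceq z_e$ with a smaller $t$, because $z_e$ is deeper than $x$. By induction $e$ is exposed and hence marked, a contradiction.
\end{proof}

So the \emph{naive process}, which marks exposed detours one at a time, marks exactly the detours in conflict. Its final marks determine all checkpoints.

\section{Computing the Checkpoints}\label{sec:alg}

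In the naive process, the maximum of a set $K(x)$ may grow many times. To avoid this, we round new seeds upwards, so that each set can receive only $O(\log n)$ relevant values. Rounding is not always safe, and the algorithm first finds the detours for which it is not.

The \emph{rank} of a non-cyclic state $w$ is $\lfloor\log_2k\rfloor$, where $k$ states, including $w$, reach $w$ by iterating $f$. Cyclic states have rank $R=\lfloor\log_2n\rfloor+1$. Ranks do not decrease along $f$, and every state has at most one $f$-preimage of its own rank. Positions inherit the ranks of their states. The rank of a closed upper detour $e$ is that of $w_e$. Its \emph{rounded seeds} are the tokens $\tk t$ for all $t\in F(w_e)$ of this rank. A detour is \emph{short} if it is in conflict and some rounded seed is not safe at its tail.

\subparagraph{The algorithm.}
In the \emph{inf-system}, we keep in each $A_e$ and $B_e$, for detours of both kinds, only the positions with the same infimum as the tail of $e$. These form an initial segment. The \emph{sup-system} is the mirror. The \emph{double system} imposes both restrictions, and the \emph{full system} neither.

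An \emph{exposure} of $e$ consists of a route of the opposite kind starting in $B_e$, and a seed of its last detour that is at least the token of $w_e$. Its \emph{path} runs from $z_e$ along $B_e$ and the route to the tail of the last detour. An exposure by the exact seed $\tk w$ of an upper detour is \emph{straight} if $w\in F(x)$ for every $x$ on its path. For lower detours we use the mirror condition.

A \emph{plain round} marks all detours that are exposed at its start. A \emph{cascade} for a set $U$ of detours is a procedure with the following two guarantees, implemented in Lemma~\ref{rounds}.
\begin{enumerate}
\item[(C1)] It marks a detour only if that detour is exposed, where the detours of $U$ marked earlier in this cascade may also use their rounded seeds.
\item[(C2)] At its end, a detour is marked if it has an exposure by a basic seed, by the exact seed of a detour marked before the cascade, or by the exact seed of a marked detour of $U$, or if it has a straight exposure.
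\end{enumerate}
The algorithm has four stages.
\begin{enumerate}
\item Compute the set $M_0$ that the naive process marks in the double system.
\item In the inf-system, start from $M_0$ and run a plain round. Then, for $j=0,\dots,R$, run a cascade in which $U$ consists of all closed lower detours and the closed upper detours of rank less than $j$. Call the result $M_1$.
\item Run the mirror of Stage 2, again starting from $M_0$. Call the result $M_2$.
\item In the full system, start from $M_1\cup M_2$. Run a plain round, and then a cascade in which $U$ consists of all closed detours.
\end{enumerate}

\subparagraph{Analysis.}
Let $Z$ be a proper upper checkpoint of $z$ such that $F(z)$ and $F(Z)$ have a common position $t$. The \emph{pocket} of $(z,Z)$ is the set of positions reachable from $z$ by a path avoiding $F(Z)$. An exposure is \emph{minimal} if, among the exposures available in the system at hand, its route is shortest and, subject to this, its seed is basic if possible.

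\begin{lemma}\label{pocket}
\begin{enumerate}
\item[(a)] Every $v$ in the pocket has $t\in F(v)$. In particular, $\inf v=\inf z$.
\item[(b)] Let $e$ be a closed detour of either kind, and suppose the pocket contains its tail or all of $B_e$. If all seeds in use are safe at the tails of their detours, the path of a minimal exposure of $e$ lies in the pocket.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every walk from $z$ meets $F(Z)$ no later than $t$. Otherwise its position $b$ at the depth of $t$ has $b\preceq t$ by Lemma~\ref{basic}(b), contradicting Lemma~\ref{walks}(d). Apply this to a path to $v$ inside the pocket, followed by $F(v)$.

(b) Consider a closed detour with its tail in the pocket, whose sides end in $w$. Call the side entering $w$ from the smaller in-neighbor the first side, and the other the second. Suppose an interior position of a side lies on $F(Z)$, and take the least such depth. The other side is still in the pocket there, so the positions of the two sides are comparable under $\preceq$ by Lemma~\ref{basic}(b). By the same lemma, this relation persists up to the in-neighbors of $w$. So, from this depth on, the position $a$ of the first side and the position $b$ of the second side satisfy $a\preceq b$. By Lemma~\ref{walks}(b) and its mirror, $a\preceq w$ if the first side follows $G(a)$ to $w$, and $w\preceq b$ if the second side follows $F(b)$ to $w$.

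Of the sets $A$ and $B$ of the detour, one lies on the first side and follows $g$, while the other lies on the second side and follows $f$. Call a position of these sets \emph{violating} if the corresponding relation with $w$ fails. We have shown that a side stays in the pocket up to and including each of its violating positions.

By Lemma~\ref{safe}(b), the seed of the exposure is safe at the start of its route, so this start is a violating position of $B_e$. By minimality, the seed exceeds the basic seeds of all detours of the route before the last. By Lemma~\ref{safe}(b), each subsequent tail is therefore violating for the preceding detour. The claim follows by induction along the route.
\end{proof}

Consider a marked detour $e^0$ and a minimal exposure at the time of its marking. If the seed is not basic, it belongs to a suitably shifted detour $e^1$ that was marked earlier. Repeating this gives the \emph{history} $e^0,e^1,\dots,e^k$, in which $e^k$ is exposed by a basic seed.

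\begin{lemma}\label{short}
Let $e$ be a short upper detour of rank $j$.
\begin{enumerate}
\item[(a)] In any history of $e$ that uses safe seeds, the paths of all exposures lie in one pocket. Hence all their positions have the same infimum.
\item[(b)] Consider the history of $e$ in the naive process for the full system. For every upper detour $e^i$ with $i\ge1$, either its rank is less than $j$, or the exposure of $e^{i-1}$ is straight.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are a proper upper checkpoint $Z$ of the tail of $e$ and a position $t\in F(w_e)$ of rank $j$ with $\tk Z\le\tk t$. By Lemma~\ref{safe}(a), $\tk{z_e}<\tk{w_e}<\tk Z$. So $Z$ is a proper upper checkpoint of $z_e$. By (T1), (T4) and Lemma~\ref{walks}(e), $t\in F(Z)$. By (T2), $F(Z)$ avoids $B_e$. Thus $B_e$ lies in the pocket of $(z_e,Z)$, and we apply Lemma~\ref{pocket} along the history.

(b) Write $w_i=w_{e^i}$. By minimality, $\tk{c_{e^i},w_i}<\tk{w_{i-1}}\le\tk{w_i}$ in the token order used by $e^i$. By (T4) or its mirror, the depths of $w_0,w_1,\ldots$ do not decrease. Let $e^i$ be upper. Some position of $B_{e^i}$ lies in the pocket, and its $F$-walk contains both $w_i$ and $t$.

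Suppose $w_i\notin F(z_e)$. Then $w_i$ comes before $t$ on that walk and has rank at most $j$. The positions of rank $j$ whose $F$-walk contains $t$ form a single path, which contains $w_e$. Since $w_i$ is at least as deep as $w_e$ and is not on $F(w_e)$, its rank is less than $j$.

Suppose $w_i\in F(z_e)$, entered from $c$. Every $x$ on the path of the exposure of $e^{i-1}$ satisfies $\tk{c,w_i}<\tk{z_e}\le\tk x<\tk{w_i}$ by (T1) and (T2). The walks $F(x)$ and $F(w_i)$ are not parallel, as both eventually follow $F(t)$. Hence $w_i\in F(x)$ by (T4).
\end{proof}

\begin{lemma}\label{correct}
The algorithm marks exactly the detours in conflict.
\end{lemma}
\begin{proof}
We show by induction on time that no short detour ever uses its rounded seeds. By Lemma~\ref{safe} and (C1), all seeds are then safe and all marked detours are in conflict.

First, let a short \emph{lower} detour $e$ be marked in Stage 2. Follow its history until an exposure uses a basic seed or the exact seed of a detour in $M_0$. Let $e'\notin M_0$ be the detour exposed by it. If $e'$ is not the first entry of the history, then its tail and the path of its exposure all have the same supremum, by the mirror of Lemma~\ref{short}(a). This exposure belongs to the inf-system, so it also belongs to the double system. Thus $e'\in M_0$, a contradiction. So $e$ was exposed at the start of Stage 2, and was marked in the plain round.

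Next, let $e$ be a short \emph{upper} detour of rank $j$, with the history of Lemma~\ref{short}(b). By Lemma~\ref{short}(a), the exposures of $e^1,\dots,e^k$ belong to the inf-system. By Lemma~\ref{short}(b) and (C2), applied to $e^k,\dots,e^1$ in turn, they are all marked at the end of cascade $j$. The infimum is constant on $B_e$, so the inf-system retains either all of $B_e$ or none of it. In the first case $e$ is also marked at the end of cascade $j$. In the second case Stage 2 never marks it. So $e$ is not newly marked in any cascade in which it belongs to $U$.

Stage 3 is symmetric. The previous paragraph and its mirror also show that every short detour is exposed in the full system at the start of Stage 4. Hence all of them are marked before the last cascade. By (C2), all exposed detours are marked after that cascade. Lemma~\ref{complete} and its mirror conclude the proof.
\end{proof}

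\subparagraph{Details on the rounds.}
Jump pointers give the position at any polynomially bounded depth of an $F$-walk or a $G$-walk in $\Ot(1)$ time. A \emph{factor} is a finite or infinite prefix of a member of $\cS$. Substrings of factors are factors. For strings given as concatenations of $O(1)$ factors, comparisons and $\lcp$ queries take $\Ot(1)$ time. So does finding the longest prefix that is a factor, by binary search in $\cS$.

\begin{lemma}\label{prep}
The types of all detours, the positions $z_e,w_e,c_e$, and the endpoints of the restricted sets $A_e,B_e$ can be computed in $\Ot(m)$ time.
\end{lemma}
\begin{proof}
Consider testing whether $d$ is admissible when $\inf z_d<\sup p$. Since $\sup p\le\sup z_d$, the position $a$ of $G(p)$ at the depth of $z_d$ has the prefix of $z_d$. If $a=z_d$, binary search finds where the two $G$-walks merge. Otherwise, after a shift, we need the first common position of $G(a)$ and $F(b)$ for two states with $\sup a>\inf b$.

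All common positions have level $L=\lcp(\sup a,\inf b)<2n$. Find the first positions of level $L$ on the two walks by binary search. The level-preserving arcs of $g$ and of $f$ form two forests on the states with finite $h$. As in Lemma~\ref{level}, we seek the state with largest $h$ that is an ancestor of one given state in the first forest and of another in the second. With preorder numbers, each state defines a rectangle, and we seek the best rectangle containing a point. Two-level segment trees answer this in $\Ot(1)$ time after $\Ot(n)$ preprocessing. In particular, $w_e$ is at most $4n$ steps from the tail of $e$. The restricted sets are found by binary search.
\end{proof}

We describe the computation for upper routes, the other kind being the mirror. Fix one of the four systems and a set of marks. For each upper detour $e$ whose tail has empty prefix, let $V(e)$ be the set of seeds on routes beginning with $e$. For each state $u$ and $2^i\le4n$, let $V(u,i)$ be the union of $K(x)$ over the first $2^i$ positions of $G(u)$. These \emph{variables} are the least solution of the following equations.
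\begin{itemize}
\item $V(u,0)$ is the union of the $V(e)$ with tail $u$.
\item $V(u,i+1)$ is the union of $V(u,i)$ and a shift of $V(g^{2^i}(u),i)$.
\item $V(e)$ is the union of its seeds and at most two shifted variables that together cover $A_e$.
\end{itemize}
There are $\Ot(m)$ \emph{terms} in total. A term is a seed or a shifted variable $\gamma V'$, where $\gamma$ consists of $O(1)$ factors. The dependencies with $\gamma=\varepsilon$ are acyclic. The seeds of an unbounded detour count as one term. Their strings approach the supremum of its tail, and by Lemma~\ref{adm} they do not attain it. We discard empty variables.

Call a string \emph{visible} if it is a concatenation of at most two factors, and call a token visible if its string is. Substrings of visible strings are visible. Covering $B_e$ by two variables turns the exposure of a lower detour into two \emph{tests}. Each test asks whether a variable contains a token at least as large as a given visible token.

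Let $\theta(V)$ be the supremum of the strings of the tokens of $V$. The \emph{summary} of $V$ is defined as follows. If $\theta(V)$ is not visible, it is the shortest prefix of $\theta(V)$ that is not visible, which is finite because $\cS$ is finite. Otherwise it consists of $\theta(V)$ and the supremum of the keys in $V$ with this string. Here we allow $T=\infty$, and record separately if there is no such key. Summaries decide all tests. The summary of a shift, or of a union of two sets, is computable from the given summaries in $\Ot(1)$ time.

\begin{lemma}\label{solve}
All summaries can be computed in $\Ot(m)$ time.
\end{lemma}
\begin{proof}
We first determine the strings letter by letter, skipping letters that agree with a \emph{guess}. Decompose the compacted trie of $\cS$ into heavy paths. Given the known prefix of $\theta(V)$, split it greedily into longest factors. If a third factor is needed, this prefix is the summary. Then $V$ is finished, and its guess is this prefix padded with a new letter. Otherwise, obtain the guess by extending the last factor along the heavy path to a leaf. A guess changes only when the true string takes a light edge or starts a new factor, so it changes $O(\log n)$ times.

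A term of an unfinished $V$ is \emph{alive} if its string has agreed with $\theta(V)$ so far. The guess for a term $\gamma V'$ is $\gamma$ followed by the guess for $V'$, and the strings of seed terms are known. Suppose the first $t-1$ letters have been processed. If we process letter $t$ in topological order of the dependencies with $\gamma=\varepsilon$, then the guess for each alive term has the correct $t$-th letter when it is used. The $t$-th letter of $\theta(V)$ is the largest of these letters.

For each alive term, store in a priority queue the first index at which its guess differs from that of $V$. Break ties by the topological order. To process $(t,V)$, extract the terms of $V$ with index $t$. All its other alive terms have the guessed letter, so we learn the true letter. If it is the guessed one, the extracted terms die. Otherwise, update the guess of $V$, all terms of $V$, and all terms in which $V$ occurs. Each term is thus handled $O(\log n)$ times. When the queue is empty, all guesses are correct by induction on $t$.

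All indices are polynomially bounded. Indeed, following a maximizing term from each variable shows that $\theta(V)$ is eventually periodic with polynomial period and preperiod. The same holds for the members of $\cS$, and hence for the guesses.

For the remaining key entries, keep the variables with visible $\theta(V)$ and the terms whose string equals $\theta(V)$. Shifts preserve the cycle number of a token and whether it is left or right. Graph searches from the seeds, in decreasing order of this pair, find the best pair for every variable. Keep only the terms attaining it. A term $\gamma V'$ adds $|\gamma|$ to $T$. For left tokens we minimize $T$ with Dijkstra's algorithm. For right tokens we maximize $T$. The result is $\infty$ if the variable depends on a cycle of remaining terms, and is found in topological order otherwise. In both cases ties are broken by the last key entry.
\end{proof}

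\begin{lemma}\label{rounds}
Stage 1, a plain round, and a cascade each take $\Ot(m)$ time.
\end{lemma}
\begin{proof}
A plain round consists of Lemma~\ref{solve} and $O(m)$ tests.

For Stage 1, note that the tail $u$ of a detour has finite $h(u)$. Otherwise its out-neighbors would all have one and the same string, and would coincide by the antisymmetry of $\le_{FS}$. In the double system, the positions of $A_e$ and $B_e$ have the level of the tail, so their states have smaller $h$. The dependencies among the marks and the variables they use are therefore acyclic. We evaluate the summaries and tests once, in topological order.

A cascade starts with a plain round, whose summaries we keep fixed. We then search a graph of pairs $(V,\kappa)$, for both kinds of routes together. A newly marked upper detour $e$ creates the pair $(V(e),\tk{w_e})$. This exact seed is propagated only to variables whose position has the shifted $w_e$ on its $F$-walk. If $e\in U$, it also creates a pair with its largest rounded seed, which is propagated without this condition. For cyclic $w_e$, we use the limit key with $T=\infty$ instead. Propagation passes from $(V',\kappa)$ to $(V,\gamma\kappa)$ whenever $\gamma V'$ is a term of $V$. Each pair is visited at most once in each of the two modes. A visit checks the tests attached to $V$ and marks the detours that are exposed.

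We discard a pair if the fixed summary of $V$ already dominates $\kappa$, or if $\kappa$ is not visible. Neither rule loses a test. In the second case, the basic seed $\tk{c_e,w_e}$ has the same string as $\kappa$ and follows the same routes. As this string and its shifts are not visible, that seed passes the same tests. Thus (C1) and (C2) hold.

It remains to show that each $V$ occurs in $O(\log n)$ visited pairs. For a pair originating from $e$, suitably shifted, $V$ already contains $\tk{c_e,w_e}$. If $\kappa=\tk t$ is a rounded seed with non-cyclic $t$, the largest token of $V$ therefore lies in the tour of $t$. Then $t$ is the last position of its rank on the $F$-walk from the head of that token, which leaves $O(\log n)$ choices. A limit key must have the string and the cycle of the summary, which leaves one choice.

Finally, consider exact seeds $\tk{w_1}$ and $\tk{w_2}$, where $w_1$ precedes $w_2$ on $F(x)$ and $x$ is the position of $V$. Let $e$ be the detour ending in $w_2$, and let $F(x)$ enter $w_2$ from $c$. Since $x$ reaches both sides of $e$, Lemma~\ref{walks}(a) gives $c<c_e$. So $\tk{w_1}\le\tk c<\tk{c_e,w_2}$ by (T2) and (T3), and $\tk{w_1}$ is dominated. Hence at most one exact seed is visited at $V$.
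\end{proof}

\begin{proof}[Proof of Theorem~\ref{compute}]
The algorithm has $O(\log n)$ rounds. By Lemmas~\ref{correct}, \ref{prep} and~\ref{rounds}, it finds the detours in conflict in $\Ot(m)$ time. Compute the summaries for these marks. For a state $u$ with $G(u)=z_0,z_1,\ldots$, let $\rho(u)$ be the least $d\in[1,2n]$ such that $\tk{z_d}$ exceeds all tokens of $K(u)$, or $2n+1$ if there is none. By (T2), binary search finds it. Extend $\rho$ to positions through their states. By Lemmas~\ref{safe} and~\ref{complete}, for $d\le2n$ the position $z_d$ is an upper checkpoint of $u$ if and only if
\begin{equation}\label{uncovered}
i+\rho(z_i)\le d\quad\text{for all }i<d.
\end{equation}
Let $E(u,a)=\max_{i<a}(i+\rho(z_i))$, and let $D(u,a)$ be the largest $d\in[0,a]$ satisfying \eqref{uncovered}. With $u'=g^a(u)$, we have $E(u,a+b)=\max\{E(u,a),a+E(u',b)\}$. Moreover, $D(u,a+b)=a+D(u',b)$ if this number is at least $E(u,a)$, and $D(u,a+b)=D(u,a)$ otherwise. After tabulating both functions for powers of two, we can evaluate them in $O(\log n)$ time. A binary search for the least $a\le2n$ with $D(u,a)>0$ finds the first proper upper checkpoint. Lower checkpoints are the mirror.
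\end{proof}

\end{document}
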